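# Transit nodes and the suppressed basin stability of power grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of small power grids show a class of nodes whose basin stability stays low over a long range of transmission strength $K$, and associate this class with high betweenness. We prove a criterion for this suppression in networks of every size and topology. Call a node a *transit node* if its removal separates a net exporter from a net importer. Each transit node has an explicit odd index $q\ge3$. For damping $\alpha$ and $1\le K\le c\,\alpha^{-2+2/q}$, the grid never recovers from a frequency perturbation larger than $CK$ at that node. Its basin stability is therefore at most $CK/\Omega$, where $\Omega$ is the perturbation range. The exponent in the underlying frequency-separation bound is optimal for the four-node star. At every node, the basin stability for large $\Omega$ is at most $1/2$ up to $K=\alpha^{-2+o(1)}$, and this exponent is optimal on every tree.

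## I. Introduction

A power grid must return to a common frequency after a local fault. Basin stability, introduced by Menck *et al.* [1], measures how often it does so. Simulations have linked low basin stability to dead ends and other tree-shaped parts of a grid [2,3].

Kim, Lee, and Holme [4] computed basin stability as a function of $K$ for all balanced networks with at most six nodes. They found a few classes of curves, including a *suppressed* class associated with high betweenness. Later simulations found low values at nodes lying between producers and consumers in four-node networks [5], and at "gate keepers" in five-node motifs and a 24-bus system [6]. The observation that such nodes are fragile is due to these works.

Analytical studies have addressed other questions. Niehues *et al.* [7] predict the frequencies of solitary states by averaging and linear response. Choi and Li [8] and Cho *et al.* [9] prove sufficient conditions for synchronization. To our knowledge, no earlier result proves that the suppressed class exists, or says how far in $K$ it extends.

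In this study, we prove suppression for every transit node of every balanced network, over a range of $K$ whose exponent can be read off the network. The damping is weak, but $K$ may be far larger than the natural frequency $1/\alpha$, so first-order averaging does not suffice.

We use several established ideas: normal forms for fast rotators [10], confinement by energy conservation from Nekhoroshev theory [11], and passage through resonances with a monotone frequency ratio [12]. The monotone quantity in Lemma 3 is modeled on the radial velocity used in many-body scattering.

## II. Basin stability transition

### A. Dynamics and perturbation

Let $G$ be a connected graph with $n$ nodes and powers $P_j=\pm1$, with $\sum_jP_j=0$. The model of Ref. [4] is

$$\dot\theta=\omega,\qquad \dot\omega=P-\alpha\omega-K\nabla U(\theta),\qquad U=\sum_{\{j,l\}\in E(G)}[1-\cos(\theta_j-\theta_l)].\tag{1}$$

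We write $H=|\omega|^2/2+KU$. Node $i$ starts at $(\theta_0,\omega_0)$, and all other nodes start at $(0,0)$. The basin stability $B_i$ is the fraction of $[-\pi,\pi)\times[-\Omega,\Omega]$ for which $\omega(t)\to0$. The frequency spread is

$$\Delta(t)=\max_j\omega_j(t)-\min_j\omega_j(t).$$

Throughout, $K\ge1$. Constants, including those in $O(\cdot)$, $\lesssim$ and $\asymp$, may depend on $(G,P)$ and on fixed auxiliary parameters. They never depend on $K,\alpha,\Omega,\theta_0,\omega_0$. By the symmetry $(\theta,P)\mapsto(-\theta,-P)$, we take $P_i=-1$.

### B. Transit nodes and flow betweenness

Let the components $G_a$ of $G-i$ have total powers $T_a$, so that $\sum_aT_a=1$. Define $p\in\mathbb R^n$ by $p_i=0$ and $p_j=T_a/|G_a|$ for $j\in G_a$. Let $p_+>0$ and $p_-$ be the largest and smallest of the means $T_a/|G_a|$, and put

$$S=|p|^2=\sum_aT_a^2/|G_a|.$$

We call $i$ a **transit node** if some $T_a$ is positive and some $T_a$ is negative. Its index is

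$$q_i=2\left\lceil\frac{S-p_+}{p_+-p_-}\right\rceil+1.\tag{2}$$

A component attaining $p_+$ contributes at least $p_+$ to $S$, and an importing component adds a positive amount. Hence $q_i\ge3$.

The flow betweenness of Ref. [4] is $F_i=(1+\sum_j|I_{ij}|)/2$, where $I_{ij}$ are the DC line currents. Let $f=\sum_{T_a<0}|T_a|$. Then $F_i\ge f+1$, with equality on trees, and $S\le(f+1)p_+-fp_-$. Thus

$$q_i\le 2F_i-1.$$

Equality holds for transit nodes of degree two in trees, and for the hub of a star, where $q_i=n-1$.

### C. Averaging method

Let $\Gamma_N$ be the set of sums of at most $N$ edge vectors $\pm(e_j-e_l)$. For a subspace $V\subset\mathbb R^n$, put

$$d(\omega)=\min_{k\in\Gamma_N\setminus V^\perp}|k\cdot\omega|,\qquad \rho=\frac{K^{N+1}}{d^{2N}},\qquad\mu=\alpha+\frac1d.$$

If there is no such $k$, then $d=\infty$ and the change of coordinates below is the identity.

A function is *$V$-invariant* if translating $\theta$ along $V$ leaves it unchanged. Let $U_V$ be the sum of the $V$-invariant edge terms of $U$. We write $g=O_*(m)$ if

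$$|\partial_\theta^a\partial_\omega^b(\omega\cdot\partial_\omega)^cg|\le C_{abc}\,m\,d^{-|b|}\quad\text{for all }a,b,c.$$

**Lemma 1 (normal form).** Where $K/d^2$ is sufficiently small, there is a canonical change of coordinates that moves $\theta$ by $O_*(K/d^2)$ and $\omega$ by $O_*(K/d)$. Up to a constant, it turns $H$ into

$$\tilde H=|\omega|^2/2+KU_V+Z+Y,$$

where $Z=O_*(K^2/d^2)$ is $V$-invariant and $Y=O_*(\rho)$. In the new coordinates, Eq. (1) becomes

$$\dot\theta=\partial_\omega\tilde H+O_*(\mu K/d^2),\qquad\dot\omega=-\partial_\theta\tilde H+P-\alpha\omega+O_*(\mu K/d).\tag{3}$$

*Proof.* We use the standard Lie construction. Let $\mathcal S_m$ consist of trigonometric polynomials whose coefficients are homogeneous polynomials of degree $m$ in the quantities $1/(k\cdot\omega)$, $k\in\Gamma_N\setminus V^\perp$. Poisson brackets add harmonics and map $\mathcal S_m\times\mathcal S_{m'}$ into $\mathcal S_{m+m'+1}$.

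Suppose that, for each $j\ge1$, the coefficient of $K^j$ lies in $\mathcal S_{2j-2}$ and has harmonics in $\Gamma_j$. At step $r\le N$, divide each noninvariant harmonic of the $K^r$ coefficient by $\mathrm i k\cdot\omega$. This gives $\chi_r\in\mathcal S_{2r-1}$. The time-one flow of $K^r\chi_r$, with the appropriate sign, removes those harmonics, leaves lower orders unchanged, and preserves the assumed form.

For the estimates, fix $\omega_*$ and write $d_*=d(\omega_*)$, $\omega=\omega_*+d_*z$ and $\epsilon=K/d_*^2$. Every $d_*/(k\cdot\omega)$ is bounded and analytic on a fixed complex ball in $z$. The flows and $(\tilde H-|\omega|^2/2)/d_*^2$ are therefore bounded and analytic in $(\theta,z,\epsilon)$ on a fixed complex domain, uniformly in $\omega_*$.

Taylor's theorem in $\epsilon$ and Cauchy's estimates give the bounds on $\theta$- and $\omega$-derivatives. The construction is homogeneous under $(\omega,K)\mapsto(c\omega,c^2K)$. Hence $\omega\cdot\partial_\omega$ acts as a constant minus $2\epsilon\partial_\epsilon$, which gives the remaining bounds. Applying $(P-\alpha\omega)\cdot\partial_\omega$ to the two displacements gives Eq. (3). ∎

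## III. Result

### A. Two-node and four-node networks

Neither node of the two-node network is a transit node. In the chain with powers $+,+,-,-$, the middle nodes are transit nodes with $q=3$, and the end nodes are not. This matches Fig. 1 of Ref. [4], where the middle nodes keep a low basin stability.

Now take a triangle with one pendant node, and let $i$ be the node of degree three. If the pendant node has the same power as $i$, the component totals are $(-1,2)$, so $i$ is a transit node. Otherwise they are $(1,0)$, and it is not. The multiplicities listed in Fig. 2 of Ref. [4] identify these cases as panels (f) and (g), which are reported as suppressed and enhanced, respectively. Shortest-path betweenness is the same in both.

### B. Networks of any size

Put $R=\min(|\omega_0|,1/\alpha)$.

**Theorem 1.** Fix $(G,P)$, a node $i$, and an integer $N\ge1$.

**(a)** If $i$ is a transit node, there are $c,C>0$ such that $K\le c\,\alpha^{-2+2/q_i}$ and $|\omega_0|\ge CK$ imply

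$$\Delta(t)\ge cR\qquad\text{for all }t\ge0\text{ and all }\theta_0.\tag{4}$$

Hence $B_i\le CK/\Omega$ in this range of $K$.

**(b)** For any node, there are $c,C>0$ such that Eq. (4) holds if $K\le c\,\alpha^{-2+2/(N+1)}$ and $P_i\omega_0\ge CK^{1/2+1/(2N)}$. Hence, in this range of $K$,

$$B_i\le\tfrac12+CK^{1/2+1/(2N)}/\Omega.$$

**(c)** If $G-i$ is connected, Eq. (4) fails for perturbations of the other sign. There is $K_0$, and for each $\eta>0$ there are $c,C>0$, such that $K_0\le K\le c\,\alpha^{-2+2/(N+1)}$ and $-P_i\omega_0\ge CK$ imply $\inf_t\Delta(t)\le\eta R$.

**(d)** If $G$ is a tree, there is $C$ such that $B_i=1$ whenever $\alpha\le1$ and $K\ge C\alpha^{-2}$.

Part (a) is the main result. Part (d) is an application of the classical Bakaev–Guzh method [13], included to show that the limiting exponent $2$ in (b) is optimal.

The proof of (a) has two parts. Once $P\cdot\omega$ is large and comparable to $|\omega|$, the grid cannot recover (Lemma 3). A transit node reaches this state before it meets any resonance strong enough to capture it (Lemma 4).

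#### 1. Limiting motion of the frequencies

For a scale $\ell>0$, define

$$\tau=\frac{e^{\alpha t}-1}{\alpha},\qquad s=\frac\tau\ell,\qquad W(s)=\frac{e^{\alpha t}\omega}{\ell},\qquad\text{so that}\quad\omega=\frac{\ell\,W}{1+\alpha\ell s}.\tag{5}$$

For $y\in\mathbb R^n$, let $V(y)$ be the orthogonal complement of $\{k\in\Gamma_N:k\cdot y=0\}$, and let $\Pi_y$ be the orthogonal projection onto $V(y)$. There are finitely many such projections, and $\Pi_yy=y$.

**Lemma 2.** Consider a sequence of parameters, scales and solutions such that $K^{N+1}/\min(\ell,1/\alpha)^{2N}\to0$ and $W(0)$ tends to a nonzero vector. A subsequence of the functions $W$ converges locally uniformly to a Lipschitz function, up to the first zero of that function, if any. The limit satisfies

$$W'=\Pi_WP\quad\text{almost everywhere}.\tag{6}$$

*Proof.* Put $r=\min(\ell,1/\alpha)$, so that $K/r^2\to0$. From Eq. (1),

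$$\frac{d}{ds}\frac{e^{2\alpha t}H}{\ell^2}=P\cdot W+\frac{2\alpha K(1+\alpha\ell s)}{\ell}U.$$

On bounded intervals this gives

$$|W(s)|^2-|W(s')|^2=2\int_{s'}^sP\cdot W+o(1).\tag{7}$$

Thus $W$ stays in a compact set avoiding zero for a time proportional to $|W(0)|$. It suffices to work on this interval and then repeat.

Fix $y\ne0$ and apply Lemma 1 with $V=V(y)$. While $W$ is in a small ball around $y$, we have $d\gtrsim r$. For $v\in V(y)$, Eq. (3) gives $(d/dt+\alpha)(v\cdot\omega)=v\cdot P+o(1)$ in the new coordinates. The coordinate change alters $W$ by $o(1)$, so

$$v\cdot[W(s)-W(s')]=(s-s')\,v\cdot P+o(1).\tag{8}$$

Take $v=y$ and subtract twice Eq. (8) from Eq. (7):

$$|W(s)-y|^2=|W(s')-y|^2+2\int_{s'}^sP\cdot(W-y)+o(1).\tag{9}$$

Suppose $W(s')\to y$ and $s-s'\downarrow0$ along a subsequence. By Eq. (9), $W$ cannot leave the ball between these times, and $W(s)\to y$. This proves equicontinuity, so a subsequence converges uniformly.

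For the limit, Eq. (9) with $y=W(s')$ gives $|W(s)-W(s')|\le|P|(s-s')$ for $s$ just above $s'$. The limit is therefore Lipschitz. Equation (8) gives $\Pi_WW'=\Pi_WP$. Finally, $(k\cdot W)'=0$ almost everywhere on $\{k\cdot W=0\}$, so $W'\in V(W)$ almost everywhere. ∎

#### 2. No return to synchrony

**Lemma 3.** For each $N$ and $\gamma>0$ there are $\delta,c>0$ with the following property. Take any initial state and put $r=\min(|\omega(0)|,1/\alpha)$. If $P\cdot\omega(0)\ge\gamma|\omega(0)|$ and $K^{N+1}\le\delta r^{2N}$, then $\Delta(t)\ge cr$ for all $t\ge0$.

*Proof.* Let $Q=P\cdot W/|W|=P\cdot\omega/|\omega|$. Along Eq. (6),

$$|W|'=Q,\qquad Q'=\frac{|\Pi_WP|^2-Q^2}{|W|}\ge0,\tag{10}$$

because $|Q|\le|\Pi_WP|$. Decrease $\gamma$ so that $\gamma\le1$ and every nonzero $|\Pi_yP|$ is at least $2\gamma$. If $|W(0)|=1$ and $Q(0)\ge\gamma$, then $\Pi_WP$ never vanishes. Equation (10) then gives $|W(s)|\ge1+\gamma s$ and $Q(1)>\gamma$.

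Put $r_0=\gamma r/2$. Call a state of Eq. (1) *outgoing* if $Q\ge\gamma$ and $|\omega|\ge r_0$. The initial state is outgoing. Restart the clock at any outgoing state and take $\ell=|\omega|$. For sufficiently small $\delta$,

$$Q(1)\ge\gamma,\qquad|W(1)|\ge1+\gamma/2,\qquad P\cdot W\ge\gamma/2\ \text{ on }[0,1].$$

Otherwise a sequence of counterexamples with $\delta\to0$ would contradict Lemma 2.

Since $\alpha r_0\le\gamma/2$, we have $\ell/(1+\alpha\ell)\ge r_0/(1+\gamma/2)$. By Eq. (5), the state at $s=1$ is again outgoing, and $P\cdot\omega\ge\gamma r_0/3$ in between. Each such step lasts at least $\alpha^{-1}\ln(1+\alpha r_0)$, so the steps cover all time. Finally, power balance gives $P\cdot\omega\le n\Delta/2$. ∎

#### 3. Passage through the weak resonances

We now take $\ell=\omega_0>0$ and define

$$S_N=p_++\lfloor(N-1)/2\rfloor(p_+-p_-).$$

Equation (6) alone does not determine the motion, because it allows the components of $G-i$ to break apart. The next lemma excludes this.

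**Lemma 4.** There is $K_0$ with the following property. For every $N$, $\sigma>S_N$ and $\eta>0$, there are $A,\delta>0$ such that $K\ge K_0$, $K^{N+1}\alpha^{2N}\le\delta$ and $\omega_0\ge2AK$ imply

$$|W(s)-(1-s)e_i-sp|\le\eta\qquad\text{for }0\le s\le1/(1+\sigma).$$

*Proof.* Call a quantity *small* if it can be made arbitrarily small by taking $A$ large and then $\delta$ small. Implied constants are independent of $A$ and $\delta$.

Let $V=\operatorname{span}(e_i,p)$, so that $U_V$ is the potential of $G-i$. Decompose orthogonally

$$\omega=\nu+u,\qquad\nu=xe_i+yp,\qquad P=-e_i+p+P^\perp,\qquad u,P^\perp\in V^\perp.$$

*Step 1: two stages.* Define $t_1$ by $\omega_0e^{-\alpha t_1}=AK$. In the first stage, $t\le t_1$, we use the coordinates of Lemma 1 with order $1$. In the second stage, $t\ge t_1$, we use order $N$. We stop at $\tau=\omega_0/(1+\sigma)$. The second stage may be empty, and it lasts at most $\alpha^{-1}\ln(1+A\alpha K)$.

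We argue by continuity, assuming in the current coordinates that

$$|u|^2/2+KU_V\le K,\tag{11}$$

$$|e^{\alpha t}x-(\omega_0-\tau)|+|e^{\alpha t}y-\tau|\le\eta'(1+\tau).\tag{12}$$

Both hold at $t=0$, and we will strictly improve both.

Fix $\sigma'\in(S_N,\sigma)$ and a sufficiently small $\eta'>0$. Then Eq. (12) gives $x\asymp\omega_0e^{-\alpha t}$, $x\ge\sigma'y$ and $y\ge-1$. In the second stage $e^{\alpha t}\ge2$, so also $y\asymp1/\alpha$.

*Step 2: denominators.* Write $k\in\Gamma_N$ as a sum of at most $N$ edge vectors. Suppose that $a$ of them have the form $e_i-e_j$ and $b$ have the form $e_j-e_i$. The others are orthogonal to $V$. If $a>b$, then $b\le\lfloor(N-1)/2\rfloor$. For $y\ge0$ this gives

$$k\cdot\nu\ge(a-b)(x-yp_+)-by(p_+-p_-)\ge x-yS_N\gtrsim x.$$

For $-1\le y<0$, the bound $k\cdot\nu\gtrsim x$ is immediate, since $x$ is large. The case $a<b$ is symmetric. If $a=b$ and $k\notin V^\perp$, then $|k\cdot\nu|=|y|\,|k\cdot p|\gtrsim|y|$. This last case does not occur at order $1$.

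Since $|u|\lesssim\sqrt K$, we obtain:

- In the first stage, $d\gtrsim x\gtrsim AK$ and $\rho\lesssim K^2/x^2$.
- In the second stage, $d\gtrsim1/\alpha$ and $\rho\lesssim\delta$.

The hypothesis gives $\alpha\le\delta^{1/(2N)}$ and $\alpha\sqrt K\le\alpha^{1/(N+1)}$. So $\rho$, $\sqrt K/d$ and $\mu K/d$ are small. In the first stage, $\int\mu\,dt/d\lesssim1/(AK)$, because $\int e^{\alpha t}dt=\tau\le\omega_0$. Over both stages,

$$\int\frac{\mu\sqrt K}{d}\,dt\lesssim\frac1A+\alpha\sqrt K\ln(1+A\alpha K),\tag{13}$$

which is also small.

*Step 3: the fast frequencies.* Projecting Eq. (3) onto $V$ gives

$$\dot x=-\alpha x-1+\text{small},\qquad\dot y=-\alpha y+1+\text{small}.\tag{14}$$

The coordinate changes alter the left side of Eq. (12) by $O(1/A)$ at $t=0$, and by $O(\alpha/A+\alpha^2K)\tau$ at $t_1$. Integrating Eq. (14) therefore improves Eq. (12).

The ratio $z=y/x$ is bounded, and Eq. (14) also gives

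$$\dot z\ge1/(2x).\tag{15}$$

*Step 4: the internal energy.* Move the $V$-invariant harmonics of $Y$ into $Z$. Then $Y=\sum_{k\notin V^\perp}Y_k$, where $Y_k$ is proportional to $e^{\mathrm ik\cdot\theta}$ and $Y_k=O_*(\rho|k|^{-m})$ for every $m$. We fix a large $m$.

Let $H_1=|u|^2/2+KU_V+Z$, and let $L$ be differentiation along the Hamiltonian vector field of $H_1$. Since $H_1$ is $V$-invariant, $L\nu=0$ and $L$ commutes with $\nu\cdot\partial_\theta$.

Put $\mathcal E=H_1-P^\perp\cdot\theta$ and differentiate using Eq. (3). The two terms $P^\perp\cdot u$ cancel, and

$$\dot{\mathcal E}=-\alpha|u|^2-\sum_kLY_k+O(K^{3/2}\mu/d).\tag{16}$$

By Eq. (13), the last term integrates to a small multiple of $K$.

To treat the sum, write $d/dt=\nu\cdot\partial_\theta+L+D$. By Eq. (3), $D$ has $\theta$-component $O(K^{-1/2})$ and $\omega$-component $O(1)-\alpha\omega$. For each $k$, set

$$\lambda=k\cdot\nu,\qquad h=(\mathrm i\lambda+\sqrt K)^{-1},\qquad M=\sqrt K-L,\qquad\Phi_k=(h+h^2M)LY_k.$$

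Direct differentiation gives

$$LY_k=\dot\Phi_k+h^2M^2LY_k-D\Phi_k.\tag{17}$$

The operator $L/\sqrt K$ is a combination of $\partial_\theta$ and $\sqrt K\partial_\omega$. Under Eq. (11), its coefficients are bounded, as are their repeated derivatives by $\partial_\theta$, $\sqrt K\partial_\omega$ and $\omega\cdot\partial_\omega$. Hence $L^jY_k$ and these derivatives of it are $O(K^{j/2}\rho|k|^{-m})$.

Also $D\lambda=O(|k|)-\alpha\lambda$ and $\alpha\le K^{-1/2}$, so $|Dh|\lesssim|k||h|/\sqrt K$. It follows that

$$|\Phi_k|\lesssim\rho|k|^{-m},\qquad|h^2M^2LY_k|+|D\Phi_k|\lesssim\rho|k|^{1-m}\big(K^{3/2}|h|^2+|h|\big).$$

Now $|h|\le K^{3/2}|h|^2+K^{-3/2}$, and $\rho K^{-3/2}\le K^{3/2}\mu/d$ is covered by Eq. (13). Thus $\mathcal E$ increases by at most a small multiple of $K$, provided that

$$\sum_k|k|^{1-m}\int\frac{\rho\sqrt K}{(k\cdot\nu)^2+K}\,dt\quad\text{is small}.\tag{18}$$

*Step 5: proof of Eq. (18).* We have $k\cdot\nu=x(k_i+z\,k\cdot p)$. For $X\ge\sqrt K$, Eq. (15) gives

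$$\int_{X\le x\le2X}\frac{\sqrt K\,dt}{(k\cdot\nu)^2+K}\le\int\frac{4X\sqrt K\,dz}{X^2(k_i+z\,k\cdot p)^2+K}\lesssim1.\tag{19}$$

This bound is uniform in $k$. If $k\cdot p\ne0$, the integral is at most $4\pi/|k\cdot p|$, and $p$ is rational. If $k\cdot p=0$, then $|k_i|\ge1$, and the range of $z$ is bounded.

In the first stage $\rho\lesssim K^2/x^2$. Summing over dyadic ranges of $x$ bounds each integral in Eq. (18) by $O(A^{-2})$.

In the second stage, the region $x\le C|k|/\alpha$ meets $O(\ln(2+|k|))$ dyadic ranges, and each contributes $O(\delta)$. Outside this region, $|k\cdot\nu|\gtrsim1/\alpha$ if $C$ is large. The contribution there is $O(\delta\,\alpha\sqrt K\ln(1+A\alpha K))$. This proves Eq. (18).

*Step 6: closing the argument.* In the original coordinates, $|u|^2/2+KU_V-P^\perp\cdot\theta$ is initially zero. Each coordinate change, and each addition or removal of $Z$, alters it by $O(K^{3/2}/d)$. It therefore stays below a small multiple of $K$.

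Under Eq. (11), every edge angle of $G-i$ remains in $[-\pi/2,\pi/2]$. Since $P^\perp$ vanishes at $i$ and sums to zero on each component, $|P^\perp\cdot\theta|\le C_0$, where $C_0$ depends only on $(G,P)$. Taking $K_0=\max(1,4C_0)$ improves Eq. (11).

Both assumptions thus hold up to the stopping time. The contributions of $u$ and of the coordinate change to $W$ are $O(\sqrt K/\omega_0+\alpha\sqrt K)$, which is small. Equation (12) now gives the lemma. ∎

#### 4. Proof of Theorem 1

**(b)** Here $P\cdot\omega(0)=|\omega(0)|$, so Lemma 3 applies at once.

**(a)** Take $N=q_i-1$. Part (b) covers $\omega_0<0$, so let $\omega_0>0$.

Suppose first that $K\ge K_0$. Definition (2) gives $p_+\le S_N<S$. Choose $\sigma\in(S_N,S)$ and apply Lemma 4 with small $\eta$.

For $s\le1/(1+\sigma)$, the vector $(1-s)e_i+sp$ has spread at least $(\sigma-p_+)/(1+\sigma)>0$. By Eq. (5), Eq. (4) holds on this interval. At its end,

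$$P\cdot[(1-s)e_i+sp]=\frac{S-\sigma}{1+\sigma}>0.$$

The actual state therefore has $|\omega|\asymp R$ and $P\cdot\omega\ge\gamma|\omega|$ for a fixed $\gamma>0$. The ratio $K^{N+1}/R^{2N}$ is as small as we wish when $c$ is small and $C$ is large. Lemma 3 gives Eq. (4) at all later times.

Now let $1\le K\le K_0$. If the claim fails, there is a sequence with $R\to\infty$ and $\inf_t\Delta/R\to0$. Apply Lemma 2 with order $1$. The limit starts at $e_i$ and never vanishes, since $\sum_jW_j=1$. At this order, $\Pi_W$ averages over *clusters*, the maximal connected sets of nodes with equal $W_j$.

Let $s_1\in(0,1]$ be the first time at which $W_i=\max_{j\ne i}W_j$. Before $s_1$, node $i$ is a cluster by itself, and an importing component contains a cluster of negative total power. For a cluster $\mathcal C$, the total power $P(\mathcal C)$ is an integer, so $P(\mathcal C)^2\ge P(\mathcal C)$. Hence, for every $j\ne i$,

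$$(P\cdot W)'=1+\sum_{\mathcal C\ne\{i\}}\frac{P(\mathcal C)^2}{|\mathcal C|}\ge1+\max(W_j',0)+\frac1n\ge(W_j-W_i)'+\frac1n.$$

Initially $P\cdot W=W_j-W_i=-1$, so $P\cdot W(s_1)\ge s_1/n$. Choose $s_2<s_1$ with $P\cdot W(s_2)>0$. The limit has positive spread on $[0,s_2]$, and Lemma 3 applies from $s_2$ onward to all late members of the sequence. This is a contradiction.

**(c)** Here $p_j=p_+=S_N$ for all $j\ne i$. At $s=1/(1+\sigma)$, the vector $(1-s)e_i+sp$ has spread $(\sigma-p_+)/(1+\sigma)$. Take $\sigma$ close to $p_+$ in Lemma 4 and use Eq. (5).

**(d)** Let $\mathbf E$ be the oriented incidence matrix, which is injective for a tree. Write $\varphi=\mathbf E^T\theta$, $P=\mathbf EI$ and $b_e=\sin\varphi_e-I_e/K$. Then $\dot\omega=-\alpha\omega-K\mathbf Eb$.

The mean $m_e$ of $|b_e|$ over a period is at least $2/\pi$. Let $g_e$ be a periodic primitive of $1-|b_e|/m_e$, and put

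$$\Lambda=H-\sum_eI_eg_e(\varphi_e)+\beta\alpha\,b\cdot\dot\varphi.$$

Its derivative is

$$\dot\Lambda=-\alpha|\omega|^2+\sum_e\frac{I_e|b_e|\dot\varphi_e}{m_e}+\beta\alpha\Big(\sum_e\dot\varphi_e^2\cos\varphi_e-\alpha\,\omega\cdot\mathbf Eb-K|\mathbf Eb|^2\Big).$$

For a small constant $\beta>0$, this is at most $-\alpha|\omega|^2/2+C|b||\omega|-c\alpha K|b|^2$. When $\alpha^2K$ is large, it is at most $-\alpha|\omega|^2/4$. Since $\Lambda$ is bounded below, $\int|\omega|^2dt<\infty$. Since $\dot\omega$ is bounded, $\omega\to0$. ∎

### C. Resonance capture in the four-node star

The hub of the four-node star has $q=3$, so Eq. (4) holds for $K\le c\,\alpha^{-4/3}$. This range is optimal up to the constant.

**Theorem 2.** Let $i$ be this hub, with $P_i=-1$. Fix $\kappa>128$ and $c>0$, and let $K^3\alpha^4=\kappa$. For all sufficiently small $\alpha$ and every $\omega_0\ge K^2$, some $\theta_0$ gives $\inf_t\Delta(t)<c/\alpha$.

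*Proof.* The two producers move identically, so we work on that invariant subspace. Let $\xi$ be the phase of the hub minus that of a producer, and let $\zeta$ be the phase of the hub minus that of the consumer leaf. Then $U=3-2\cos\xi-\cos\zeta$, and $\psi:=P\cdot\theta=\zeta-2\xi$.

*Approach to the resonance.* Fix a small $\eta>0$ and a large $s_*$. Put $s_0=1/4-\eta$ and $J=P\cdot W/4$. Since $K^4\alpha^6\to0$ and $S_3=3$, Lemma 4 gives $W(s)=e_i+sP+o(1)$ on $[0,s_0]$.

Near $y_*=e_i+P/4$, the only nontrivial resonance of order at most three in this subspace is $J=0$. Equation (6) gives $W'=P$ off that plane and $W'=0$ on it. Consider $s\in[s_0,s_*]$ until $J$ reaches $3\eta$. By Lemma 2, the actual solution satisfies $W=y_*+O(\eta)$ there, and $J$ is nondecreasing up to $o(1)$, uniformly in $\theta_0$ and $\omega_0$.

If $J<2\eta$ throughout $[s_0,s_*]$ for some $\theta_0$, then $\Delta\lesssim1/(\alpha s_*)$ at $s_*$, which proves the theorem. Suppose instead that $J$ reaches $2\eta$ by $s_*$ for every $\theta_0\in\mathbb R$.

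*The resonant term.* Lemma 1 holds on the invariant subspace with the same proof. We use $N=3$, with $V$ the orthogonal complement of $P$ in that subspace. The $K^2$ term of $Z$ is independent of the angles. The $K^3$ term has only the harmonics $1$ and $e^{\pm\mathrm i\psi}$.

Let $k_1$ and $k_2$ be the gradients of $\xi$ and $-\zeta$ in the subspace. Then $|k_1|^2=3/2$, $k_1\cdot k_2=-1$ and $2k_1+k_2=-P$. On the resonance, $k_1\cdot\omega=v$ and $k_2\cdot\omega=-2v$ for some $v>0$.

Write the generating function of the coordinate change as $\theta\cdot\omega+\Psi$. Denote the leading $k$th harmonic of $\partial_\theta\Psi$ by $K^rk\,a_ke^{\mathrm ik\cdot\theta}$. The first two orders of $H(\theta,\omega+\partial_\theta\Psi)=\tilde H$ give

$$a_{k_1}=\frac1v,\qquad a_{k_2}=-\frac1{4v},\qquad a_{2k_1}=-\frac3{8v^3},\qquad a_{k_1+k_2}=\frac1{4v^3}.$$

The third-order coefficient of $e^{-\mathrm i\psi}$ is therefore

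$$2(k_1\cdot k_2)\,a_{2k_1}a_{k_2}+k_1\cdot(k_1+k_2)\,a_{k_1}a_{k_1+k_2}=-\frac1{16v^4}.$$

So the angle-dependent part of $Z$ on the resonance is $-K^3\cos\psi/(8v^4)$.

From now on we use the new coordinates. There $d\asymp|\omega|\asymp1/\alpha$, $\dot\omega=O(1)$, and $\dot\psi=P\cdot\omega+o(1)$. At a time when $\dot\psi=0$, the time derivatives of $\partial_\omega Z$, of $\partial_\omega Y$, and of the $\theta$-error in Eq. (3) are $O(K^2\alpha^4)$, $O(K^4\alpha^6)$ and $O(K\alpha^2)$. All three tend to zero. Since $|P|^2=4$, at such a time

$$\ddot\psi=4-\frac{K^3}{2v^4}\sin\psi+o(1).\tag{20}$$

Equation (5) gives $v\le(2+O(\eta))/\alpha$. As $\kappa>128$, the right side of Eq. (20) is negative at $\sin\psi=1$ for small $\eta$ and $\alpha$. Hence $\psi$ has no local minimum at $\pi/2$ modulo $2\pi$.

*Shooting.* Let $m(\theta_0)$ be the minimum of the real-valued angle $\psi$ between $s_0$ and the first time at which $J=2\eta$. The angle decreases near $s_0$. It increases from the first time $J=\eta$ until $J=3\eta$ or $s=s_*$. The minimum is therefore interior, and it is unchanged if the endpoint is moved within this increasing stretch.

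Continuous dependence on initial data now shows that $m$ is continuous. But $m(\theta_0+2\pi)=m(\theta_0)-2\pi$, so $m$ takes a value congruent to $\pi/2$. This is a contradiction. ∎

### D. Transit nodes and betweenness

Theorem 1 also explains why shortest-path betweenness is a useful proxy.

**Proposition.** Let $G$ be a tree in which $\beta_i>0$ pairs of other nodes are joined through $i$. Under a uniformly random balanced assignment of powers, $i$ is a transit node with probability at least $1-C\sqrt{n/\beta_i}$, where $C$ is an absolute constant.

*Proof.* Put $m=n-1$, and let $a_1$ be the size of the largest component of $G-i$. Then $\beta_i\le m(m-a_1)$ and $\beta_i\le m^2/2$. If $a_1\ge m/3$, select that component. Otherwise, select a union of components with size between $m/3$ and $2m/3$. In both cases, the selected size $a$ satisfies $\min(a,m-a)\ge2\beta_i/(3m)$.

Condition on $P_i=-1$. If $i$ is not a transit node, the selected set has total power $0$ or $1$, and parity decides which. By the standard bounds on central binomial coefficients, this has probability $O\big(\sqrt{m/[a(m-a)]}\big)=O(\sqrt{n/\beta_i})$. ∎

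## IV. Discussions and conclusion

We have turned the numerically observed suppressed class [4–6] into a theorem for all balanced networks. A node is suppressed whenever it separates an exporting region from an importing one. While the perturbed node rotates quickly, these regions drift apart in frequency. Every resonance involving that node with order below $q_i$ lies beyond the point of no return. Resonances of order $q_i$ have strength $O(K^{q_i}\alpha^{2q_i-2})$, which explains the exponent.

The results have three limits.

1. The constants depend on the network and have not been computed. The theorems concern weak damping and do not certify the numerical curves at $\alpha=0.1$.
2. Theorem 2 proves optimality of the frequency bound (4) for one network. It does not show that the returning trajectories synchronize, or that the exponent is optimal at every transit node.
3. For nodes that are not transit nodes, we prove no positive lower bound on $B_i$ below the saturation threshold. In particular, we do not separate the enhanced, infinite-bus and broad-peak forms of Ref. [4].

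Progress on the last two points requires control of the strongly coupled motion at frequency differences of order $\sqrt K$, where the averaging used here no longer applies.
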